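\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\mci}{\mathcal I}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A short proof of the Lassas--Uhlmann--Wang theorem]{A short proof of the Lassas--Uhlmann--Wang theorem on semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a globally hyperbolic space-time of dimension four. Lassas, Uhlmann and Wang showed that the source-to-solution map of $\square_gu+H(x,u)=f$ near a time-like geodesic determines the conformal structure of a chronological diamond and, up to gauge, most Taylor coefficients of $H$. We give a short proof based on Gaussian beams and standard causality theory. It uses only three derivatives of the source-to-solution map, whatever the order of $H$, and it allows cut points. It also determines $H(x,\cdot)$ itself near zero, up to gauge.
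\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The inverse problem}
Let $(M,g)$ be a time oriented, globally hyperbolic Lorentzian manifold of signature $(-,+,+,+)$. The chronological and causal relations are written $\ll$ and $\le$. The corresponding futures and pasts are $I^\pm$ and $J^\pm$, and $I(p,q)=I^+(p)\cap I^-(q)$. By \cite{BS}, $M$ splits as $\R\times N$, the slices being space-like Cauchy surfaces.

Take a future pointing time-like geodesic $\hat\mu:[-1,1]\to M$ and points $p_\pm=\hat\mu(s_\pm)$, where $-1<s_-<s_+<1$. Let $V\subset M_0=(-\infty,T_0)\times N$ be a relatively compact open set containing $\hat\mu([s_-,s_+])$. For a smooth real function $H$ with $H(x,0)=0$, consider
\begin{equation}\label{eqsem}
\square_gu+H(x,u)=f\ \text{ on }M_0,\qquad u=0\ \text{ on }M_0\setminus J^+(\supp f).
\end{equation}
Each small $f\in C_0^4(V)$ produces a unique small solution $u_f$, and the source-to-solution map is $L(f)=u_f|_V$. The problem is to find $g$ and $H$ from $L$ on the diamond
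\[
D=I(p_-,p_+).
\]

\subsection{Determination of the metric and the nonlinearity}
Kurylev, Lassas and Uhlmann \cite{KLU} recovered the conformal class of $g$ for $H=a(x)z^2$ with $a$ nowhere zero. Lassas, Uhlmann and Wang \cite{LUW} treated the following class.

\begin{definition}
$H$ is \textbf{genuinely nonlinear} on $D$ if, for every $x\in D$, we have $H(x,0)=\p_zH(x,0)=0$ and $\p_z^kH(x,0)\ne0$ for some $k\ge2$, which may depend on $x$.
\end{definition}

Their main result, \cite[Theorem 1.2]{LUW}, reads as follows.

\begin{theorem}\label{main}
Let $(M,g,H,V,p_\pm)$ and $(\tilde M,\tilde g,\tilde H,\tilde V,\tilde p_\pm)$ be as above, with $H$ and $\tilde H$ genuinely nonlinear on $D$ and $\tilde D$. Let $\Phi:V\to\tilde V$ be a diffeomorphism with $\Phi(p_\pm)=\tilde p_\pm$ and
\[
L(\Phi^*f)=\Phi^*\tilde L(f)
\]
for all $f$ near zero in $C_0^4(\tilde V)$. Then there are a diffeomorphism $\Psi:D\to\tilde D$ and $\gamma\in C^\infty(D)$ such that $g=e^{2\gamma}\Psi^*\tilde g$ and, for $x\in D$ and $k\ge4$,
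\begin{equation}\label{eqtaylor}
\p_z^kH(x,0)=e^{(k-3)\gamma(x)}\p_z^k\tilde H(\Psi(x),0).
\end{equation}
In addition,
\begin{enumerate}
\item $(\p_z^2H\cdot\p_z^3H)(x,0)=e^{-\gamma(x)}(\p_z^2\tilde H\cdot\p_z^3\tilde H)(\Psi(x),0)$;
\item $\p_z^2H(x,0)=e^{-\gamma(x)}\p_z^2\tilde H(\Psi(x),0)$ if $\p_z^3H(x,0)=0$.
\end{enumerate}
\end{theorem}

Our purpose is to give a short proof of this theorem. The argument yields a little more.

\begin{theorem}\label{mainplus}
Under the same assumptions there are a diffeomorphism $\Psi:D\to\tilde D$ and $\gamma\in C^\infty(D)$ such that $g=e^{2\gamma}\Psi^*\tilde g$, $\square_ge^{-\gamma}=0$, and for each $x\in D$
\[
H(x,z)=e^{-3\gamma(x)}\tilde H(\Psi(x),e^{\gamma(x)}z)\quad\text{for all $z$ near $0$.}
\]
In particular \eqref{eqtaylor} holds for every $k\ge2$.
\end{theorem}

The proof in \cite{LUW} computes the symbols of four interacting conormal waves by means of paired Lagrangian distributions. It uses derivatives of $L$ of all orders, with a separate fifth order calculation for cubic $H$. Its geometric part comes from \cite{KLU}. This part consists of a step by step construction of the earliest light observation sets and a theorem reconstructing the space-time from them.

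Parts of the problem have since been simplified. Chen, Lassas, Oksanen and Paternain \cite{CLOP} observed that three waves suffice for a cubic term. Feizmohammadi and Oksanen \cite{FO} used Gaussian beams in place of conormal waves and recovered a potential. On the geometric side, the work closest to ours is that of Feizmohammadi, Lassas and Oksanen \cite{FLO}. They treat $H=z^m$, $m\ge3$, with three beams and arbitrary cut points, extract the observation sets from a three-to-one scattering relation, and then apply the reconstruction theorem of \cite{KLU}.

When the metric is known, Hintz, Uhlmann and Zhai \cite{HUZ1} recover Taylor coefficients from boundary data, and Lassas, Liimatainen, Pohjola and Tyni \cite{LLPT} treat quadratic equations with Gaussian beams. Most recently, Chen, Lu and Zhang \cite{CLZ} determine an analytic nonlinearity on a known space-time without cut points, by combining interactions of three, four and $m$ waves.

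\subsection{Gauge transformations}\label{secgauge}
Suppose that $\Psi^*\tilde g=\Omega^2g$ with $\Omega=e^{-\gamma}$. In dimension four,
\[
\square_{\Omega^2g}w=\Omega^{-4}\operatorname{div}_g(\Omega^2\nabla w)=\Omega^{-3}\big(\square_g(\Omega w)-w\,\square_g\Omega\big).
\]
So if $\square_{\tilde g}\tilde u+\tilde H(\cdot,\tilde u)=f$, then $\hat u=\Omega\,\Psi^*\tilde u$ solves $\square_g\hat u+\hat H(\cdot,\hat u)=\Omega^3\Psi^*f$, where
\begin{equation}\label{eqgauge}
\hat H(x,z)=\Omega^3\tilde H(\Psi(x),z/\Omega)-\Omega^{-1}(\square_g\Omega)\,z .
\end{equation}
Thus Theorem \ref{mainplus} says that $H=\hat H$ near $z=0$. For a quartic boundary value problem, the condition $\square_g\Omega=0$ was found in \cite{HUZ2}.

\subsection{Outline of the paper}
Two devices make the proof short.

First, we differentiate $L$ at a small source $f$ which need not be zero. We can then arrange that $\p_z^2H(q,u_f(q))\ne0$ at any given $q$, so the order of $H$ plays no role. Moreover, it is enough to determine the potential $\p_zH(x,u_f(x))$ of the linearized equation, because $H$ then follows by varying $f$. Linearization at non-zero solutions goes back to Isakov \cite{Is}. For wave equations it appears in \cite{Ki}, in geometries where the linear inverse problem is solvable, and in \cite{LLPT}.

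Second, we compare the two space-times instead of reconstructing either of them. As in \cite{FLO}, a point is labelled by two light rays which first meet there. One interaction shows that whatever this point can signal to, near $\hat\mu$, its counterpart can signal to as well. The converse holds by symmetry. This defines $\Psi$, and $\Psi$ is conformal because it maps light rays to light rays. Neither of the two geometric steps of \cite{KLU} is needed.

We quote only standard results on causality, well-posedness and the phase of a Gaussian beam. They are stated in Section \ref{prel}. Section \ref{inter} computes the interaction of three beams, following the methods of \cite{CLOP,FO,LLPT}. Section \ref{conf} constructs $\Psi$, and Section \ref{pfmain} completes the proofs.

\section{Light rays and wave equations}\label{prel}
\subsection{Lorentzian geometry}
A causal curve with endpoints in $D$ stays in $D$. Hence $D$ is itself a connected globally hyperbolic space-time, with the causal relations of $M$. From now on futures, pasts and geodesics are taken in $D$, and $t:D\to\R$ is the time function of a splitting of $D$.

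Null geodesics are understood to be inextendible. When parametrized by $t$, they are defined on $\R$ and depend smoothly on their initial data. Distinct null geodesics have non-parallel tangents wherever they meet. Non-parallel null vectors have non-zero inner product, so three pairwise non-parallel null vectors are linearly independent.

Call a null vector $\theta\in T_qD$ \emph{uncut} if, for some $s>1$, the point $\exp_q(s\theta)$ is defined and lies outside $I^+(q)\cup I^-(q)$. We use three standard facts.
\begin{itemize}
\item[(G1)] The relation $\ll$ is open and $\le$ is closed. $J^\pm(q)$ is the closure of $I^\pm(q)$, and $I^\pm(q)$ is the interior of $J^\pm(q)$. If $K,K'$ are compact, so is $J^+(K)\cap J^-(K')$. See \cite[Chapter 14]{O} and \cite[Appendix A.5]{BGP}.
\item[(G2)] If a future pointing causal curve from $p$ to $q$ is not a reparametrized null geodesic segment, then $p\ll q$ \cite[Proposition 10.46]{O}.
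\item[(G3)] The uncut vectors form an open subset of the bundle of null vectors. This is the lower semicontinuity of the null cut function \cite[9.33]{BEE}.
\end{itemize}

Write $x\ll_Vy$ if a future pointing time-like curve in $V$ joins $x$ to $y$. This relation is open. We shall only use measurements in the open set $U\subset D$ below, and we attach a subset of $U$ to each $q\in D$:
\[
U=\{x\in V:\ p_-\ll_Vx\ll_Vp_+\},\qquad E(q)=I^+(q)\cap U .
\]

A point $x\in U$ divides any null geodesic through it into two closed halves. We call the future half an \emph{incoming ray} and the past half an \emph{outgoing ray}, with \emph{endpoint} $x$. A null vector $\theta\in T_qD$ is \emph{visible} if it is uncut and $\exp_q\theta\in U$. By (G3), this is an open condition. For visible $\theta$, let $\ell_\theta$ be the ray with endpoint $\exp_q\theta$ which passes through $q$ tangent to $\theta$. It is outgoing if $\theta$ is future pointing, and incoming if $\theta$ is past pointing.

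Part (3) of the next lemma is a version of the injectivity of light observation sets in \cite{KLU}.

\begin{lemma}\label{vis}
Let $q\in D$.
\begin{enumerate}
\item $E(q)\neq\emptyset$, and for each $y\in E(q)$ there is a future pointing visible $\theta\in T_qD$ with $\exp_q\theta\ll_Vy$. There are also past pointing visible vectors at $q$.
\item If $\theta\in T_qD$ is visible, the segment $\exp_q([0,1]\theta)$ meets any other null geodesic through $q$ only at $q$.
\item If $q'\in D$ and $E(q')=E(q)$, then $q'=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $E(q)$ contains the points of $\hat\mu$ just before $p_+$. Given $y\in E(q)$, take a time-like curve in $V$ from $p_-$ to $y$, perturbed so that it misses $q$. Apart from $p_-$ it lies in $U$. It begins in $I^-(q)$, so it crosses $\p I^+(q)$ before reaching $y$. By (G2), the crossing point is $\exp_q\theta'$ with $\theta'$ null. Take $\theta=(1-\eps)\theta'$ with $\eps>0$ small. Reversing time gives the last assertion.

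(2) Suppose there is a second meeting point. Follow the other geodesic from $q$ to that point, and then the geodesic of $\theta$ up to $\exp_q(s\theta)$, with $s>1$ as in the definition of uncut. This causal curve has a corner, which contradicts (G2).

(3) We have $\p I^+(q)\cap U=\p I^+(q')\cap U$. Let $\theta\in T_qD$ be future pointing and visible. The points $x=\exp_q\theta$ and $x'=\exp_q(s\theta)$ lie in this set for $s>1$ close to $1$. So $q'\le x$ and $x'\notin I^+(q')$. Applying (G2) to a causal curve from $q'$ to $x$, followed by the arc from $x$ to $x'$, gives $q'\in\ell_\theta$. In particular $q$ and $q'$ are causally related, and by symmetry we may assume $q\le q'$. Then $q'\in\exp_q([0,1]\theta)$ for every such $\theta$. Taking two non-parallel ones, we get $q'=q$ from (2).
\end{proof}

\subsection{Linear wave equations and Gaussian beams}
Let $W\in C^\infty(D)$ and $P=\square_g+W$. For smooth $h$ supported in $\{t\ge t_0\}$, the equation $Pv=h$ has a unique smooth solution $v=Qh$ vanishing for $t<t_0$. It is supported in $J^+(\supp h)$ and depends continuously on $h$ in $C^\infty(D)$. Reversing time gives the transposed operator $Q^*$. See \cite[Sections 3.2--3.4]{BGP}.

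Let $\la\to+\infty$. We write $\equiv$ for equality modulo $O(\la^{-\infty})$, in $C^\infty(D)$ in the case of functions. An \emph{amplitude} is a family $A\sim\sum_{n\ge0}\la^{-n}\alpha_n$ in $C^\infty(D)$, supported in a set independent of $\la$. We have
\begin{equation}\label{eqwkb}
P(e^{i\la\phi}A)=e^{i\la\phi}\big(-\la^2\langle d\phi,d\phi\rangle A+i\la T_\phi A+PA\big),
\end{equation}
where $T_\phi A=2\langle d\phi,dA\rangle+(\square_g\phi)A$.

Let $\Gamma$ be a null geodesic with an affine parameter $s$, which may run in either time direction. A \emph{phase} along $\Gamma$ is a smooth complex function $\phi$ defined near $\Gamma$ such that
\begin{itemize}
\item $\phi=0$ and $\nabla\phi=\dot\Gamma$ on $\Gamma$;
\item $\langle d\phi,d\phi\rangle$ vanishes to infinite order on $\Gamma$;
\item locally, $\im\phi\ge c\operatorname{dist}(\cdot,\Gamma)^2$ with $c>0$, for an auxiliary Riemannian distance.
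\end{itemize}
The classical Gaussian beam construction gives the following fact, regardless of conjugate points: \emph{phases exist, and any germ of a phase at a point of $\Gamma$ extends to a phase along $\Gamma$.} Indeed, the transversal Hessian solves a Riccati equation whose solutions with positive definite imaginary part are global, and the higher Taylor coefficients solve linear equations \cite{Ra}, \cite[Section 4]{FO}. Borel's lemma sums the Taylor series.

\begin{lemma}\label{beam}
Let $\ell\subset\Gamma$ be an incoming ray with endpoint $x$, and let $\phi$ be a phase along $\Gamma$. There are $\rho\in C_0^\infty(U)$ and an amplitude $A\sim\sum\la^{-n}\alpha_n$, supported in any prescribed neighborhood of $\ell$, such that
\[
Q(i\la e^{i\la\phi}\rho)\equiv e^{i\la\phi}A,\qquad \alpha_0\ne0\text{ everywhere on }\ell .
\]
The function $\rho$ is built from $g$ and $\phi$ on an arbitrarily small neighborhood of $x$, and $\alpha_0$ is independent of $W$. If a second potential $\hat W$ equals $W$ on $U$, then on $\ell$
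\begin{equation}\label{eqsub}
\alpha_1-\hat\alpha_1=\frac i2\,\alpha_0\int(W-\hat W)\,ds,
\end{equation}
where the integral is taken along $\ell$ starting from $x$. The same holds for outgoing rays, with $Q^*$ in place of $Q$.
\end{lemma}

\begin{proof}
On $\Gamma$ we have $T_\phi=2\,d/ds+\square_g\phi$. Let $w$ be a nowhere vanishing solution of $T_\phi w=0$ on $\Gamma$. Let $\chi\in C^\infty(\Gamma)$ pass from $0$ to $1$ along a short arc in $U$ ending at $x$, and be constant on either side. Extend $T_\phi(\chi w)$ to a function $\rho$ supported near that arc. We solve
\[
T_\phi\alpha_0=\rho,\qquad T_\phi\alpha_n=iP\alpha_{n-1}\quad(n\ge1)
\]
to infinite order on $\Gamma$. Since $\nabla\phi=\dot\Gamma$ on $\Gamma$, these are linear ordinary differential equations for the transversal Taylor coefficients. We solve them degree by degree, with zero data before $\supp\rho$. Then $\alpha_0=\chi w$ on $\Gamma$.

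Borel's lemma and a cut-off give an amplitude $A$ with the required support, on which $t$ is bounded below. If $r$ vanishes to infinite order on $\Gamma$, then $e^{i\la\phi}r\equiv0$. So \eqref{eqwkb} gives $P(e^{i\la\phi}A)\equiv i\la e^{i\la\phi}\rho$, and we apply $Q$.

Finally, $T_\phi(\alpha_1-\hat\alpha_1)=i(W-\hat W)\alpha_0$ on $\Gamma$, and the right side vanishes up to $x$. As $T_\phi\alpha_0=0$ on $\ell$, this gives \eqref{eqsub}.
\end{proof}

\subsection{Semilinear wave equations and linearization at a background}\label{seclin}
From now on, a \emph{small source} is a real smooth function in a fixed, sufficiently small, convex open neighborhood of zero in $C_0^4(V)$. We use the standard well-posedness of \eqref{eqsem}: for such sources $u_f$ is smooth, and it depends smoothly on the parameters when $f$ varies in a finite dimensional family. See \cite[Appendix III]{CB} and \cite[Section 3]{KLU}.

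Fix a small source $f\in C_0^\infty(U)$, the \emph{background}, and put
\begin{equation}\label{eqWab}
W=\p_zH(\cdot,u_f),\qquad a=\p_z^2H(\cdot,u_f),\qquad b=\p_z^3H(\cdot,u_f).
\end{equation}
We add a subscript $f$ when the background varies. Take $f_0,\dots,f_3\in C_0^\infty(U)$, and let $u$ be the solution with source $f+\eps_1f_1+\eps_2f_2+\eps_3f_3$. Differentiating \eqref{eqsem} at $\eps=0$ gives, on $D$,
\begin{gather*}
\p_{\eps_j}u=v_j:=Qf_j,\qquad \p_{\eps_j}\p_{\eps_k}u=-Q(av_jv_k),\\
\p_{\eps_1}\p_{\eps_2}\p_{\eps_3}u=-Q\Big(bv_1v_2v_3-a\sum v_iQ(av_jv_k)\Big).
\end{gather*}
Here and below, such sums run over $(i,j,k)=(1,2,3),(2,1,3),(3,1,2)$. With $v_0=Q^*f_0$, define
\begin{equation}\label{eqI}
\mci=\int_Dv_0\Big(bv_1v_2v_3-a\sum v_iQ(av_jv_k)\Big)\,d\mathrm{vol}_g .
\end{equation}
Then
\begin{equation}\label{eqdata}
\mci=-\int_Uf_0\,\p_{\eps_1}\p_{\eps_2}\p_{\eps_3}u|_{\eps=0}\,d\mathrm{vol}_g .
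\end{equation}
So $L$ and $g|_U$ determine $v_1|_U$ and $\mci$. By multilinearity, this remains true for complex $f_0,\dots,f_3$.

The non-vanishing condition on $H$ enters only through the next lemma.

\begin{lemma}\label{back}
\begin{enumerate}
\item For every background $f$ and $x\in D$, there is a real $h\in C_0^\infty(U)$ with $\p_\eps u_{f+\eps h}(x)|_{\eps=0}\ne0$.
\item For every compact $K\subset D$ there is $\delta>0$ with the following property. If $x\in K$, $|u_f(x)|<\delta$ and $h$ is as in (1), then $a_{f+\eps h}(x)\ne0$ for all small $\eps\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{vis}, $x$ lies on an incoming ray. For large $\la$, Lemma \ref{beam} gives a source $h$ with $Qh(x)\ne0$. Take its real or imaginary part.

(2) By compactness there is $\delta>0$ such that, for each $x\in K$, some $\p_z^kH(x,\cdot)$ with $k\ge2$ has no zero in $(-\delta,\delta)$. By Rolle's theorem, $\p_z^2H(x,\cdot)$ has finitely many zeros there. It remains to note that $\eps\mapsto u_{f+\eps h}(x)$ is injective near $0$.
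\end{proof}

\section{Analysis of the nonlinear interactions}\label{inter}
In this section $W,a,b$ are arbitrary smooth real functions on $D$, and $\mci$ is defined by \eqref{eqI}.

\subsection{Assumptions and notation}\label{assump}
Let $\ell_0$ be an outgoing ray, and let $\ell_1,\ell_2,\ell_3$ be incoming rays on three distinct geodesics. Give each ray an affine parameter and a phase $\phi_j$. Let $f_j$ be the sources of Lemma \ref{beam}, so that
\[
v_j\equiv e^{i\la\phi_j}A_j,\qquad A_j\sim\sum_n\la^{-n}\alpha_{j,n}.
\]
For $1\le j<k\le3$ put $m_{jk}=\langle d(\phi_j+\phi_k),d(\phi_j+\phi_k)\rangle$. On $\ell_j\cap\ell_k$ this is twice the inner product of two non-parallel null vectors, so it is not zero. Since rays are closed sets, we can and do take the supports so thin that
\begin{itemize}
\item $m_{jk}\ne0$ on $\supp A_j\cap\supp A_k$;
\item $\bigcap_{j=0}^3\supp A_j$ lies in a small neighborhood of $\bigcap_{j=0}^3\ell_j$, and is empty if the latter set is empty.
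\end{itemize}

\begin{definition}
The four rays form a \textbf{vertex} at $q$ if they lie on four distinct geodesics, $q$ is their only common point, and their velocities at $q$ satisfy $\xi_0+\xi_1+\xi_2+\xi_3=0$.
\end{definition}

\subsection{Interaction of two beams}
The product of two beams oscillates in a non-null direction, so $Q$ acts on it locally, as in \cite{LLPT}. Write $aA_jA_k\sim\sum\la^{-n}F_n$, and define $B_{jk}\sim\sum\la^{-n}\beta_n$ by
\begin{equation}\label{eqrec}
m_{jk}\beta_n=F_n+iT_{\phi_j+\phi_k}\beta_{n-1}+P\beta_{n-2},\qquad\beta_{-1}=\beta_{-2}=0 .
\end{equation}
We may take $\supp B_{jk}\subset\supp A_j\cap\supp A_k$. By \eqref{eqwkb}, the operator $P$ maps $-\la^{-2}e^{i\la(\phi_j+\phi_k)}B_{jk}$ to $av_jv_k$ modulo $O(\la^{-\infty})$. Hence
\begin{equation}\label{eqtwo}
Q(av_jv_k)\equiv-\la^{-2}e^{i\la(\phi_j+\phi_k)}B_{jk}.
\end{equation}
This holds on all of $D$, however often the two rays meet.

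\subsection{Interaction of three beams}
The integrand of \eqref{eqI} is supported in a fixed compact set, by (G1). Inserting \eqref{eqtwo} and writing $S=\phi_0+\phi_1+\phi_2+\phi_3$, we obtain
\begin{equation}\label{eqC}
\mci\equiv\int_De^{i\la S}C\,d\mathrm{vol}_g,\qquad C=A_0\Big(bA_1A_2A_3+\la^{-2}a\sum A_iB_{jk}\Big).
\end{equation}

\begin{prop}\label{three}
\begin{enumerate}
\item If the four rays have no common point, then $\mci\equiv0$.
\item If they form a vertex at $q$, there are constants $c,\sigma\ne0$, independent of $W,a,b$, such that $\la^2\mci\to c\,b(q)$. If $b=0$ near $q$, then $\la^4\mci\to c\,\sigma\,a(q)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The amplitude $C$ is supported in $\bigcap\supp A_j$, which proves (1).

For (2), use coordinates $x$ centered at $q$. We have $S(0)=0$ and $\nabla S(0)=\sum\xi_j=0$. Also $\im S\ge c'|x|^2$ near $0$ with $c'>0$, because the geodesics are not tangent. Let $F$ be an amplitude supported near $q$, with leading term $F_0$. The substitution $x=\la^{-1/2}y$ and dominated convergence give
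\begin{equation}\label{eqstat}
\la^2\int e^{i\la S}F\,d\mathrm{vol}_g\to c_0F_0(q),\qquad c_0=|\det g(q)|^{1/2}\int_{\R^4}e^{\frac i2S''(0)y\cdot y}\,dy .
\end{equation}
The Gaussian integral equals $(2\pi)^2\det(-iS''(0))^{-1/2}$, so $c_0\ne0$. The leading term of $B_{jk}$ is $a\alpha_{j,0}\alpha_{k,0}/m_{jk}$. Taking $F=C$, and $F=\la^2C$ when $b=0$ near $q$, we get both limits with
\[
c=c_0\prod_{j=0}^3\alpha_{j,0}(q)\neq 0,\qquad\sigma=\Big(\frac1{m_{12}}+\frac1{m_{13}}+\frac1{m_{23}}\Big)(q).
\]
At $q$ the numbers $m_{jk}=2\langle\xi_j,\xi_k\rangle$ are real and non-zero, and their sum is $\langle\xi_0,\xi_0\rangle=0$. Therefore
\[
\sigma=-\frac{m_{12}^2+m_{13}^2+m_{23}^2}{2\,m_{12}m_{13}m_{23}}\ne0 .\qedhere
\]
\end{proof}

Call $q$ \emph{active} if either $b(q)\ne0$, or $b=0$ near $q$ and $a(q)\ne0$. The active points form an open set whose closure contains $\{a\ne0\}$. For a vertex at an active point, $\mci\not\equiv0$.

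\subsection{Subleading terms and the potential}
The next argument follows \cite{FO} and, in the quadratic case, \cite{LLPT}. The use of three nearly parallel incoming directions is from \cite{CLOP}.

\begin{prop}\label{pot}
Suppose that $(W,a,b)$ and $(\hat W,\hat a,\hat b)$ on $(D,g)$ give the same $\mci$ for all $f_j\in C_0^\infty(U)$, and that $W=\hat W$ on $U$. Then $W=\hat W$ wherever $a\ne0$.
\end{prop}

\begin{proof}
\textbf{Step 1: Vertices.} Let $q\in D$. Choose non-parallel visible vectors $\eta,\theta$ at $q$, with $\eta$ future pointing and $\theta$ past pointing. Then $\langle\eta,\theta\rangle>0$. Take $\nu$ orthogonal to both, with $\langle\nu,\nu\rangle=2\langle\eta,\theta\rangle$. The vectors $\theta_r=\theta+r\nu-r^2\eta$ are null, they are visible for small $r$, and
\begin{equation}\label{eqrel}
2r^2\eta-2\theta+\theta_r+\theta_{-r}=0 .
\end{equation}
A common point of $\ell_\eta$ and $\ell_\theta$ lies on $\exp_q([0,1]\eta)$ or on $\exp_q([0,1]\theta)$, so it equals $q$ by Lemma \ref{vis}(2). Thus, for small $r\neq0$, the rays $\ell_\eta,\ell_\theta,\ell_{\theta_r},\ell_{\theta_{-r}}$ form a vertex at $q$, with the four terms of \eqref{eqrel} as velocities.

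Since $q$ is arbitrary, Proposition \ref{three} shows that $b=\hat b$ on $D$, and that $a^2=\hat a^2$ in the interior of $\{b=0\}$.

\textbf{Step 2: The next order.} Now let $q$ be active. Near $q$ put $\omega_j=(\alpha_{j,1}-\hat\alpha_{j,1})/\alpha_{j,0}$. We claim that near $q$
\begin{equation}\label{eqdiff}
C-\hat C=\la^{-1}\big(\omega_0+\omega_1+\omega_2+\omega_3+O(\la^{-1})\big)\,C .
\end{equation}
If $b(q)\ne0$, this follows from $C=bA_0A_1A_2A_3+O(\la^{-2})$ and $b=\hat b$. Otherwise $b=\hat b=0$ and $\hat a=\pm a\neq0$ near $q$. As $\mci$ is even in $a$, we may assume the sign is $+$. The operator $P$ does not enter \eqref{eqrec} for $n\le1$, so $\beta_0=\hat\beta_0$ and $\beta_1-\hat\beta_1=(\omega_j+\omega_k)\beta_0$. Since $\sigma\neq0$, this gives \eqref{eqdiff} again.

By \eqref{eqstat} and \eqref{eqdiff}, $\la(\mci-\hat\mci)/\mci\to\sum\omega_j(q)$. Hence $\sum\omega_j(q)=0$.

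\textbf{Step 3: Isolating one ray.} For visible $\zeta\in T_qD$ let
\[
R(\zeta)=\int_0^1(W-\hat W)(\exp_qs\zeta)\,ds .
\]
If $\ell_j=\ell_\zeta$ has velocity $\kappa\zeta$ at $q$, then $\omega_j(q)=-iR(\zeta)/(2\kappa)$ by \eqref{eqsub}. So Step 2 says that
\[
\frac{R(\eta)}{2r^2}-\frac{R(\theta)}2+R(\theta_r)+R(\theta_{-r})=0 .
\]
Letting $r\to0$ gives $R(\eta)=0$. For small $\tau$, the point $\exp_q(\tau\eta)$ is still active, and the same argument applies there with the same outgoing ray. Thus $\int_\tau^1(W-\hat W)(\exp_qs\eta)\,ds=0$ for small $\tau$. Differentiating gives $W(q)=\hat W(q)$. By continuity, this extends from the active points to $\{a\ne0\}$.
\end{proof}

\section{Determination of the conformal class}\label{conf}
From here on we assume the hypotheses of Theorem \ref{main}, and we identify $V$ with $\tilde V$ by $\Phi$.

\subsection{The metric on the measurement set}\label{secV}
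Fix a small source $f$, and let $P,\tilde P$ be the two linearized operators on $M_0$ and $\tilde M_0$. For $w\in C_0^\infty(V)$, the causal solution of $Pv=Pw$ is $w$. Since $L$ and $\tilde L$ have the same derivative at $f$, the causal solution of $\tilde P\tilde v=Pw$ equals $w$ on $V$. Hence $\tilde Pw=Pw$, and therefore
\begin{equation}\label{eqV}
g=\tilde g,\qquad W_f=\tilde W_f\qquad\text{on }V .
\end{equation}
The segment of $\hat\mu$ from $p_-$ to $p_+$ is thus time-like in $\tilde M$. It is future pointing there, because $\tilde p_-\ll\tilde p_+$. So the time orientations agree on the component of $V$ containing it, and $U=\tilde U$. The two space-times now play symmetric roles.

To a ray $\ell$ in $D$ corresponds the ray $\tilde\ell$ in $\tilde D$ which coincides with it near the endpoint. We choose phases for $\ell$ and $\tilde\ell$ which agree near the endpoint. Then the same source in Lemma \ref{beam} generates beams $v$ along $\ell$ and $\tilde v$ along $\tilde\ell$, and the support conditions of Section \ref{assump} can be met in both space-times at once. By Section \ref{seclin}, for every background we have $v=\tilde v$ on $U$ for incoming beams, and $\mci=\tilde\mci$.

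\subsection{Intersections of rays}
Part (2) of the next lemma plays the role of the three-to-one scattering relation of \cite{FLO}.

\begin{lemma}\label{transfer}
\begin{enumerate}
\item If incoming rays $\ell,\ell'$ lie on distinct geodesics, so do $\tilde\ell,\tilde\ell'$.
\item If $\ell_0,\dots,\ell_3$ form a vertex, then $\tilde\ell_0,\dots,\tilde\ell_3$ have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\tilde\ell'\subset\tilde\ell$, say, and let $\Gamma$ be the geodesic containing $\ell$. The beam $\tilde v$ along $\tilde\ell$ has a non-zero limit at each point of $\tilde\ell$, whereas $v\to0$ off $\Gamma$. Hence $\tilde\ell\cap U\subset\Gamma$. So $\Gamma$ contains an initial arc of $\ell'$, a contradiction.

(2) Let $q$ be the point of the vertex. By Lemma \ref{back} with $f=0$, there is a background for which $a(q)\ne0$. If $q$ is active, then $\tilde\mci=\mci\not\equiv0$. By (1), Proposition \ref{three}(1) applies in $\tilde D$, and it gives a common point.

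In general, choose active points $q_n\to q$. Write the endpoint of $\ell_j$ as $\exp_q(s_j\xi_j)$. Let $\xi_j^n\in T_{q_n}D$ have the same components as $\xi_j$ in a smooth orthonormal frame. For large $n$ we obtain rays $\ell_j^n$ through $q_n$, with velocities $\xi_j^n$ and endpoints $\exp_{q_n}(s_j\xi_j^n)\in U$.

These rays form a vertex for large $n$. Indeed, their common points lie in a fixed compact set by (G1), so they can accumulate only at the common point $q$ of the $\ell_j$. If infinitely many of these quadruples had a second common point, then $\ell_0^n$ and $\ell_1^n$ would meet at two points tending to $q$. This would make $\ell_0$ and $\ell_1$ tangent at $q$.

By the active case, the $\tilde\ell_j^n$ have a common point for large $n$. These points also lie in a fixed compact set, and any limit point is common to the $\tilde\ell_j$.
\end{proof}

The following proposition is the main geometric step. The rays in it may have cut points before they meet, which is what allows us to apply it in both directions.

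\begin{prop}\label{first}
Let $\ell_1,\ell_2$ be incoming rays on distinct geodesics which meet, and let $q$ be their earliest common point. Then $\tilde\ell_1,\tilde\ell_2$ meet, and their earliest common point $\tilde q$ satisfies $\tilde E(\tilde q)=E(q)$.
\end{prop}

\begin{proof}
Let $y\in E(q)$. By Lemma \ref{vis}(1), there is a future pointing visible $\eta\in T_qD$ with $x_0=\exp_q\eta\ll_Vy$. These are open conditions, so we may assume that $\eta$ is tangent to neither $\ell_1$ nor $\ell_2$. Put $\ell_0=\ell_\eta$. A common point of $\ell_0,\ell_1,\ell_2$ is not earlier than $q$, so it lies on $\exp_q([0,1]\eta)$. By Lemma \ref{vis}(2), it equals $q$.

The tangents of these three rays at $q$ span a three dimensional Lorentzian subspace, whose null directions form a circle. Pick a fourth direction on this circle, close to that of $\ell_1$. As $U$ is open, it is tangent at $q$ to an incoming ray $\ell_3$. The four tangents are linearly dependent, but any three are independent. So they can be scaled by non-zero factors to have sum zero, and we have a vertex at $q$.

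By Lemma \ref{transfer}(2), $\tilde\ell_1$ and $\tilde\ell_2$ meet at a point of $\tilde\ell_0$. Hence $\tilde q$ exists, and $\tilde q\le x_0\ll y$ in $\tilde D$. This proves $E(q)\subset\tilde E(\tilde q)$. By Lemma \ref{transfer}(1), the same argument applies to $\tilde\ell_1,\tilde\ell_2$ with the space-times exchanged, and it gives the reverse inclusion.
\end{proof}

\subsection{The conformal diffeomorphism}
\begin{prop}\label{psi}
There are a diffeomorphism $\Psi:D\to\tilde D$ and $\gamma\in C^\infty(D)$ such that $g=e^{2\gamma}\Psi^*\tilde g$. On $U$, $\Psi$ is the identity and $\gamma=0$.
\end{prop}

\begin{proof}
\textbf{Step 1: Definition.} Let $\theta_1,\theta_2$ be non-parallel, past pointing visible vectors at $q\in D$. By Lemma \ref{vis}(2), the rays $\ell_{\theta_1},\ell_{\theta_2}$ first meet at $q$. So Proposition \ref{first} gives a point $\Psi(q)$ with
\[
\tilde E(\Psi(q))=E(q).
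\]
By Lemma \ref{vis}(3), this point does not depend on $\theta_1,\theta_2$. Consequently
\begin{equation}\label{eqray}
\Psi(q)\in\tilde\ell_\theta\quad\text{for every past pointing visible }\theta\in T_qD .
\end{equation}
Exchanging the space-times gives the inverse of $\Psi$. For $q\in U$, Proposition \ref{first} applied to two rays with endpoint $q$ gives $\Psi(q)=q$.

\textbf{Step 2: Continuity.} Extend $\theta_1,\theta_2$ to smooth fields of non-parallel visible vectors near $q$, and fix $y\in E(q)$. For $p$ near $q$ we have $\exp_p\theta_1(p)\le\Psi(p)\ll y$ in $\tilde D$, so $\Psi(p)$ stays in a compact set. Suppose that $p_n\to q$ and $\Psi(p_n)\to\tilde q$. Since $\ll$ is open and $\le$ is closed, the equalities $E(p_n)=\tilde E(\Psi(p_n))$ give $E(q)\subset J^+(\tilde q)$ and $\tilde E(\tilde q)\subset J^+(q)$. Taking interiors, we get $E(q)=\tilde E(\tilde q)$, that is, $\tilde q=\Psi(q)$.

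\textbf{Step 3: Smoothness.} Let $\tau\mapsto c_i(p,\tau)$ be the geodesic containing $\tilde\ell_{\theta_i(p)}$, parametrized by the time function $\tilde t$. It is smooth in $(p,\tau)$. By \eqref{eqray}, the continuous function $\tau(p)=\tilde t(\Psi(p))$ solves
\[
c_1(p,\tau)=c_2(p,\tau).
\]
The two geodesics are distinct by Lemma \ref{transfer}(1). So, in a chart, some component of $\p_\tau(c_1-c_2)$ is non-zero at $(q,\tau(q))$. The implicit function theorem, applied to that component of the equation, shows that $\tau(p)$ is smooth near $q$. Hence $\Psi(p)=c_1(p,\tau(p))$ is smooth. By symmetry, so is $\Psi^{-1}$.

\textbf{Step 4: Conformality.} Let $\theta\in T_qD$ be past pointing and visible. At each point of $\ell_\theta$ near $q$, this ray is again given by a visible vector. So by \eqref{eqray}, $\Psi$ maps an arc of $\ell_\theta$ around $q$ into $\tilde\ell_\theta$, and $d\Psi(\theta)$ is null.

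Thus the quadratic form $\Psi^*\tilde g$ vanishes on a non-empty open subset of the null cone of $g$ at $q$. By analyticity it vanishes on the whole cone, so it is a multiple of $g$. The factor is positive, since both forms have signature $(-,+,+,+)$. It equals $1$ on $U$ by \eqref{eqV}.
\end{proof}

\section{Proof of the main results}\label{pfmain}
\begin{proof}[Proof of Theorem \ref{mainplus}]
Take $\Psi$ and $\gamma$ from Proposition \ref{psi}. Since $D$ is connected and $\Psi$ is the identity on $U$, it preserves the time orientation. Put $\Omega=e^{-\gamma}$ and define $\hat H$ by \eqref{eqgauge}. For a small source $f\in C_0^\infty(U)$, the function $\hat u_f=\Omega\,\Psi^*\tilde u_f$ satisfies
\[
\square_g\hat u_f+\hat H(\cdot,\hat u_f)=f\ \text{ on }D,\qquad\supp\hat u_f\subset J^+(\supp f),\qquad\hat u_f=u_f\ \text{ on }U .
\]
Define $\hat W_f,\hat a_f,\hat b_f$ from $\hat H$ and $\hat u_f$ as in \eqref{eqWab}. The calculation leading to \eqref{eqdata} applies to $\hat u_f$, so $\hat\mci=\mci$. On $U$ we have $\hat W_f=\tilde W_f=W_f$ by \eqref{eqV}. Hence Proposition \ref{pot} gives, for every background $f$,
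\begin{equation}\label{eqWW}
W_f=\hat W_f\quad\text{wherever }a_f\ne0 .
\end{equation}

Fix $q\in D$. By Lemma \ref{back}(1), there is $h\in C_0^\infty(U)$ such that $\p_su_{sh}(q)\ne0$ at $s=0$. The set $K=J^+(\supp h)\cap J^-(q)$ is compact. Let $\delta$ be given by Lemma \ref{back}(2). Restrict $s$ to an interval around $0$ on which $sh$ is small and $|u_{sh}|<\delta$ on $K$. For each such $s$ and each $x\in K$, the lemma provides $h'$ with $a_{sh+\eps h'}(x)\ne0$ for small $\eps\ne0$. Letting $\eps\to0$ in \eqref{eqWW}, we obtain
\begin{equation}\label{eqK}
W_{sh}=\hat W_{sh}\quad\text{on }K .
\end{equation}

Differentiating the two equations in $s$ and subtracting gives
\[
(\square_g+W_{sh})\,\p_s(u_{sh}-\hat u_{sh})=(\hat W_{sh}-W_{sh})\,\p_s\hat u_{sh}.
\]
The right side is supported in $J^+(\supp h)$, so it vanishes on $J^-(q)$ by \eqref{eqK}. By finite speed of propagation, $\p_s(u_{sh}-\hat u_{sh})(q)=0$. Both solutions vanish for $s=0$, so $u_{sh}(q)=\hat u_{sh}(q)$.

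Now \eqref{eqK} at $q$ reads $\p_zH(q,z)=\p_z\hat H(q,z)$ for $z=u_{sh}(q)$, and these values of $z$ fill a neighborhood of $0$. Since $H(q,0)=\hat H(q,0)=0$, we conclude that $H(q,z)=\hat H(q,z)$ for $z$ near $0$. Finally, $H$ and $\tilde H$ have no linear terms, so \eqref{eqgauge} forces $\square_g\Omega(q)=0$. The remaining part of \eqref{eqgauge} is the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Differentiating the identity of Theorem \ref{mainplus} at $z=0$ gives \eqref{eqtaylor} for all $k\ge2$. The case $k=2$ gives (2), and the product of the cases $k=2$ and $k=3$ gives (1).
\end{proof}

\end{document}
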